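\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks

\title{Random-Walk Bounds on the Capacity of a Class of Diamond Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\Rcut}{R_{\mathrm{cut}}}
\newcommand{\Rsm}{R_{\mathrm{SM}}}
\newcommand{\Rw}{R_{\mathrm{walk}}}
\newcommand{\Cd}{C^{\diamond}}

\begin{document}
\maketitle

\begin{abstract}
Diamond networks are considered in which a source reaches two relays over bit-pipes and the relays reach the sink over a discrete memoryless multiple access channel (MAC). A new single-letter upper bound on the capacity is derived. Earlier bounds introduce an auxiliary channel and discard the dependence between the relay codewords that remains once its output is known. The new bound estimates this dependence by a random walk on the codeword pairs. It is never weaker than the bounds of Saeedi Bidokhti and Kramer (2014, 2016), and it can be smaller by a factor arbitrarily close to $4/3$. No upper bound can gain more, because superposition coding is shown to achieve $3/4$ of the cut-set bound for every MAC. The new bound gives the capacity within three bits for all MACs whose useful input pairs form a graph of large girth, whereas the earlier bounds leave an unbounded gap on this class. Finally, superposition and Marton coding over any fixed number of letters is shown to guarantee exactly $3/4$ of the capacity in the worst case.
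\end{abstract}

\section{Introduction}

In the diamond network of Schein \cite{Schein01}, a source sends a message to a sink with the help of two relays. We consider the case where each relay is fed by a noiseless bit-pipe and the second hop is a multiple access channel (MAC) \cite{TraskovKramer07}. The MAC may favor dependent inputs, but dependence between the relay codewords uses up part of the bit-pipe capacities. A converse must therefore show that a code which exploits the MAC well has strongly dependent codewords. The cut-set bound ignores this cost.

Kang and Liu \cite{KangLiu11,KangLiuChong15} bounded the cost for the Gaussian MAC with an auxiliary observation, following Ozarow \cite{Ozarow80}. Saeedi Bidokhti and Kramer \cite[Theorem~1]{SK14} extended the argument to all discrete memoryless MACs. They later gave a bound of dependence balance type \cite[Theorem~3]{SK16}, cf.\ \cite{HekstraWillems89}, which settles the binary adder MAC. To our knowledge these are the best published bounds for general MACs. Subsequent work carries the method over to more relays \cite{SKS17}, conferencing relays \cite{DSS22} and multiple antennas \cite{ParkHeath26}. The method rests on the inequality
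\begin{equation}
I(X_1^n;X_2^n|U^n)\geq 0, \label{trivial}
\end{equation}
where $X_1^n,X_2^n$ are the relay codewords and $U^n$ is the output of an auxiliary channel. The standard lower bound combines superposition coding with Marton's coding \cite[Theorem~2]{SK14}, \cite{KangLiuChong15}.

In this paper, we replace the zero in \eqref{trivial} by a sum of single-letter terms. We resample the two codewords in turn, each given the other and $U^n$. This random walk loses information about its starting point at every step, and the total loss is at most $I(X_1^n;X_2^n|U^n)$. Decodability gives a lower bound on each loss. The ingredients are known from other problems. Conditionally independent copies were used by Zhang and Yeung \cite{ZhangYeung98} to prove information inequalities. Entropy increments along a walk were studied by Kaimanovich and Vershik \cite{KV83}. Walks are also the tool behind the Moore bound for irregular graphs \cite{AHL02} and related entropy arguments \cite{Sason21}.

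The strongest result one could hope for is that the single-letter upper and lower bounds meet for every MAC. We show that the lower bound rules this out, and we find its exact worst-case loss. A multi-letter gain over Marton's coding was recently found for the broadcast channel \cite{HuangLiuLiu26}; our construction is different. We do not determine the capacity for all MACs, and we leave open whether the new upper bound is always tight.

The paper has the following parts. Section \ref{prel} gives the model and the known bounds. Section \ref{secupp} derives the new upper bound (Theorem \ref{thmupp}). Section \ref{secach} shows that $3/4$ of the cut-set bound is always achievable (Theorem \ref{thmlow}). Section \ref{secgirth} finds the capacity of MACs of large girth within a constant gap (Theorem \ref{thmgirth}) and shows that the new bound gains the full factor $4/3$ over the earlier ones (Corollary \ref{corgap}). Section \ref{secrandom} gives MACs for which the lower bound loses this factor (Theorem \ref{thmsharp}).

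\section{Preliminaries}
\label{prel}

\subsection{Notation}
All alphabets are finite and logarithms are to the base $2$. We write $X^n=(X_1,\ldots,X_n)$, $[m]=\{1,\ldots,m\}$ and $x^+=\max(x,0)$. The girth of a graph is the length of its shortest cycle, and is infinite if there is no cycle.

\subsection{Model}
The message $W$ is uniform and has $nR$ bits. The source computes functions $W_1,W_2$ of $W$ with $H(W_k)\leq nC_k$. Relay $k$ maps $W_k$ to a codeword $X_k^n$. The codewords pass through a memoryless MAC $p(y|x_1,x_2)$, and the sink estimates $W$ from $Y^n$. A rate is achievable if the error probability can be made to vanish as $n\to\infty$. The capacity $\Cd$ is the supremum of the achievable rates.

\subsection{Known bounds}
The cut-set bound is
\begin{equation}
\Rcut=\max_{p(x_1,x_2)}\min\bigl\{C_1+C_2,\ C_1+I(X_2;Y|X_1),\ C_2+I(X_1;Y|X_2),\ I(X_1X_2;Y)\bigr\}. \label{cut}
\end{equation}
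The bound of \cite[Theorem~1]{SK14}, which we call $R_{14}$, adds to the minimum in \eqref{cut} the terms
\begin{equation}
\tfrac12\bigl[C_1+C_2+I(X_1X_2;Y|U)+I(X_1;U|X_2)+I(X_2;U|X_1)\bigr] \label{sk14}
\end{equation}
for all auxiliary channels $p(u|x_1,x_2,y)$. The bound of \cite[Theorem~3]{SK16} is
\begin{equation}
R_{16}=\max_{p(x_1,x_2)}\ \inf_{p(u|y)}\ \max_{p(q|x_1,x_2)}\min\left\{\begin{array}{l}
C_1+C_2,\quad I(X_1X_2;Y|Q),\quad \Gamma,\\
C_1+I(X_2;Y|X_1Q),\quad C_2+I(X_1;Y|X_2Q)\end{array}\right\}, \label{sk16}
\end{equation}
where
\begin{align}
\Gamma&=C_1+C_2-I(X_1X_2;U|Q)+I(X_1;U|X_2Q)+I(X_2;U|X_1Q) \label{gamma1}\\
&=C_1+C_2+I(X_1X_2;U|Q)-I(X_1;U|Q)-I(X_2;U|Q). \label{gamma2}
\end{align}
By \cite[Theorem~2]{SK14}, superposition and Marton coding give $\Cd\geq\Rsm$, where
\begin{equation}
\Rsm=\max_{p(v,x_1,x_2)}\min\left\{\begin{array}{l}
C_1+C_2-I(X_1;X_2|V)\\
C_1+I(X_2;Y|X_1V)\\
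C_2+I(X_1;Y|X_2V)\\
\tfrac12\bigl[C_1+C_2+I(X_1X_2;Y|V)-I(X_1;X_2|V)\bigr]\\
I(X_1X_2;Y)\end{array}\right\}. \label{sm}
\end{equation}

\section{An Upper Bound}
\label{secupp}

We begin as in \cite{SK16}. Consider a sequence of codes of rate $R$ with vanishing error probability. The codewords are functions of $W$, so Fano's inequality gives $\epsilon_n\to0$ such that
\begin{equation}
H(X_1^nX_2^n|Y^n)\leq n\epsilon_n,\qquad H(X_1^nX_2^n)\geq n(R-\epsilon_n),\qquad H(X_k^n)\leq nC_k. \label{fano}
\end{equation}
Fix an auxiliary channel $p(u|x_1,x_2,y)$ and apply it independently to each letter to obtain $U^n$. Let $\tau$ be uniform on $[n]$ and independent of everything else, and put $Q=(\tau,U^{\tau-1})$. A sequence written without its superscript $n$ stands for its letter at time $\tau$. Then $Q-(X_1,X_2)-(Y,U)$ is a Markov chain, and the chain rule gives
\[
I(X_1^nX_2^n;U^n)=nI(X_1X_2;U|Q),\qquad I(X_k^n;U^n)\geq nI(X_k;U|Q).
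\]
Together with \eqref{fano}, this yields
\begin{align}
H(X_1^nX_2^n|U^n)&\geq n\bigl[R-\epsilon_n-I(X_1X_2;U|Q)\bigr], \label{joint}\\
H(X_k^n|U^n)&\leq n\bigl[C_k-I(X_k;U|Q)\bigr]. \label{single}
\end{align}
From \eqref{gamma2}, \eqref{joint} and \eqref{single} we obtain, for $\{k,k'\}=\{1,2\}$,
\begin{align}
H(X_k^n|X_{k'}^nU^n)&\geq n\bigl[R-\epsilon_n-C_{k'}-I(X_k;U|X_{k'}Q)\bigr], \label{condlow}\\
I(X_1^n;X_2^n|U^n)&\leq n(\Gamma-R+\epsilon_n). \label{budget}
\end{align}

Next, let $p(y|x_1,x_2,u)$ be the conditional pmf induced by the MAC and the auxiliary channel. Given $(X_1^n,X_2^n,U^n)$, the letters of $Y^n$ are independent and follow this pmf. Let $S^n$ be any sequence for which $S^n-(X_1^n,X_2^n,U^n)-Y^n$ is a Markov chain. Then
\begin{align}
H(X_1^nX_2^n|S^nU^n)&\leq I(X_1^nX_2^n;Y^n|S^nU^n)+n\epsilon_n\nonumber\\
&\leq\sum_{i=1}^n\bigl[H(Y_i|S_iU_iU^{i-1})-H(Y_i|X_{1i}X_{2i}U_i)\bigr]+n\epsilon_n\nonumber\\
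&=nI(X_1X_2;Y|SUQ)+n\epsilon_n. \label{decode}
\end{align}
Take $S^n$ constant and use \eqref{joint}. Then take $S^n=X_{k'}^n$ and use \eqref{condlow}. This gives
\begin{equation}
R\leq I(X_1X_2;YU|Q)+2\epsilon_n,\qquad R\leq C_{k'}+I(X_k;YU|X_{k'}Q)+2\epsilon_n. \label{cuts}
\end{equation}

The proof in \cite{SK16} now combines \eqref{budget} with \eqref{trivial}. We instead bound the left side of \eqref{budget} from below. Put $\kappa(j)=1$ for even $j$ and $\kappa(j)=2$ for odd $j$, and fix an integer $t\geq0$. Given $U^n$, generate a Markov chain
\[
Z_0^n-Z_1^n-\cdots-Z_{t+1}^n
\]
in which each pair $(Z_j^n,Z_{j+1}^n)$ has the conditional distribution of $(X_{\kappa(j)}^n,X_{\kappa(j+1)}^n)$. To do so, draw $Z_0^n$ from $p(x_1^n|u^n)$ and then apply $p(x_2^n|x_1^n,u^n)$ and $p(x_1^n|x_2^n,u^n)$ in turn. Generate $Y_j^n$ letter by letter from $(Z_j^n,Z_{j+1}^n,U^n)$ through $p(y|x_1,x_2,u)$, where the member of the pair with even index plays the role of $x_1$. Each tuple $(Z_j^n,Z_{j+1}^n,U^n,Y_j^n)$ is then distributed as the original codewords and outputs. In particular, \eqref{condlow} and \eqref{decode} apply to it.

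For $j\in[t]$ define
\[
d_j=I(Z_0^n;Z_j^n|Z_{j+1}^nU^n)\geq0.
\]
The Markov property gives $d_j=I(Z_0^n;Z_j^n|U^n)-I(Z_0^n;Z_{j+1}^n|U^n)$. The sum telescopes, and so
\begin{equation}
\sum_{j=1}^t d_j\leq I(Z_0^n;Z_1^n|U^n)=I(X_1^n;X_2^n|U^n). \label{telescope}
\end{equation}
We also have
\[
d_j=H(Z_j^n|Z_{j+1}^nU^n)-H(Z_j^n|Z_0^nZ_{j+1}^nU^n).
\]
Bound the first term by \eqref{condlow}, and the second by \eqref{decode} with $S^n=(Z_0^n,Z_{j+1}^n)$. We get $d_j\geq n(R-r_j-2\epsilon_n)$, where
\begin{equation}
r_j=C_{\kappa(j+1)}+I(Z_j;U|Z_{j+1}Q)+I(Z_j;Y_j|Z_0Z_{j+1}UQ). \label{rj}
\end{equation}
Since $d_j\geq0$, inequalities \eqref{budget} and \eqref{telescope} give
\begin{equation}
R+\sum_{j=1}^t(R-r_j-2\epsilon_n)^+\leq\Gamma+\epsilon_n. \label{new}
\end{equation}

To state the result, fix $p(x_1,x_2)$ and an auxiliary channel. A \emph{$t$-walk} is a collection of random variables $(Q,U,Z_0,\ldots,Z_{t+1},Y_0,\ldots,Y_t)$ with the following two properties.
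\begin{enumerate}
\item There is a pmf $p(q|x_1,x_2)$ such that, for $0\leq j\leq t$, the tuple $(Q,U,Z_j,Z_{j+1})$ is distributed as $(Q,U,X_{\kappa(j)},X_{\kappa(j+1)})$ under
\[
p(x_1,x_2)\,p(q|x_1,x_2)\,p(y|x_1,x_2)\,p(u|x_1,x_2,y).
\]
\item Given $(Q,U,Z_0,\ldots,Z_{t+1})$, the $Y_j$ are independent, and $Y_j$ is drawn from $p(y|x_1,x_2,u)$ with the inputs $Z_j$, $Z_{j+1}$ and $U$.
\end{enumerate}
The letters $Z_j$ need not form a Markov chain. The letters at time $\tau$ of the sequences above, with $Q=(\tau,U^{\tau-1})$, form a $t$-walk.

\begin{theorem}
\label{thmupp}
If $R$ is achievable, then there is a pmf $p(x_1,x_2)$ with the following property. For every $t\geq0$ and every auxiliary channel $p(u|x_1,x_2,y)$, some $t$-walk with $|\mathcal{Q}|\leq|\mathcal{X}_1||\mathcal{X}_2|+t+3$ satisfies
\begin{align}
R&\leq I(X_1X_2;YU|Q) \label{t1}\\
R&\leq C_1+I(X_2;YU|X_1Q) \label{t2}\\
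R&\leq C_2+I(X_1;YU|X_2Q) \label{t3}\\
R&\leq\Gamma-\sum_{j=1}^t(R-r_j)^+, \label{t4}
\end{align}
where $\Gamma$ and $r_j$ are given by \eqref{gamma1} and \eqref{rj}.
\end{theorem}

\begin{proof}
It remains to let $n\to\infty$ in \eqref{cuts} and \eqref{new}. The pmf of $(X_1,X_2)$ does not depend on $t$ or on the auxiliary channel. Pass to a subsequence of codes along which it converges to some $p(x_1,x_2)$.

Now fix $t$ and the auxiliary channel. The conditional pmfs of $(U,Z_0,\ldots,Z_{t+1})$ given $Q=q$ lie in a compact convex set, namely the set cut out by the linear constraints of property 1. The pmf of $(X_1,X_2)$, the right sides of \eqref{t1}--\eqref{t3}, $\Gamma$, and $r_1,\ldots,r_t$ are averages over $q$ of continuous functions on this set. There are $|\mathcal{X}_1||\mathcal{X}_2|+t+3$ such functions, since one entry of the pmf is redundant. By the support lemma \cite[Appendix~C]{ElGamalKim}, all the averages are preserved by some $Q$ with at most this many values. With all alphabets fixed, a further subsequence of the $t$-walks converges. Its limit satisfies \eqref{t1}--\eqref{t4} by continuity.
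\end{proof}

Let $\Rw$ be the supremum of the rates that satisfy the condition of Theorem \ref{thmupp}, so that $\Cd\leq\Rw$. The same compactness argument shows that $\Rw$ itself satisfies the condition.

\begin{remark}
Inequality \eqref{t4} is equivalent to
\[
(1+|\mathcal{J}|)R\leq\Gamma+\sum_{j\in\mathcal{J}}r_j\qquad\text{for all }\mathcal{J}\subseteq[t].
\]
Each choice of $t$ and of the auxiliary channel therefore gives a finite-dimensional max-min problem whose value bounds $\Cd$. Note that $r_j$ equals the right side of \eqref{t2} or \eqref{t3} minus $I(Z_0;Y_j|Z_{j+1}UQ)$. Thus a code that nearly meets these two cuts is penalized for whatever the starting point of the walk reveals about later outputs.
\end{remark}

\begin{remark}
\label{compare}
We have $\Rw\leq\min\{R_{14},R_{16}\}$, and $t=0$ suffices to see this. First take $U$ constant. Then $\Gamma=C_1+C_2$, and dropping $Q$ shows that $R$ is at most each of the four terms in \eqref{cut}, for the pmf $p(x_1,x_2)$ of the theorem. Next, an auxiliary channel $p(u|y)$ gives the remaining terms of \eqref{sk16}. Finally, for a general auxiliary channel, the sum of \eqref{t1} and \eqref{t4} is
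\[
2R\leq C_1+C_2+I(X_1X_2;Y|UQ)+I(X_1;U|X_2Q)+I(X_2;U|X_1Q).
\]
Dropping $Q$ can only increase the right side, and this gives \eqref{sk14}. The case $t=0$ is a routine extension of \cite{SK16} to general auxiliary channels. The new part of Theorem \ref{thmupp} is the sum in \eqref{t4}.
\end{remark}

\section{A Lower Bound}
\label{secach}

We use a special case of \eqref{sm} in which, at each time, one relay sends a symbol known to both and the other sends private information. The input pairs that can occur at such a time form a star.

Let $\nu$ be a nonnegative measure on $\mathcal{X}_1\times\mathcal{X}_2$ with total mass $|\nu|$. Define
\[
J_1(\nu)=|\nu|\,I(X_1;Y|X_2),\qquad J_2(\nu)=|\nu|\,I(X_2;Y|X_1),
\]
where $(X_1,X_2)\sim\nu/|\nu|$, and put $J_k(0)=0$. Both mutual informations are concave in the joint input pmf. Hence
\begin{equation}
J_k(\nu)+J_k(\nu')\leq J_k(\nu+\nu'). \label{super}
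\end{equation}

\begin{lemma}
\label{star}
If $p$ is an input pmf and $\nu_1+\nu_2\leq p$ pointwise, then
\[
\Rsm\geq\min\bigl\{C_1+C_2,\ C_1+J_2(\nu_2),\ C_2+J_1(\nu_1),\ I(X_1X_2;Y)\bigr\},
\]
where the last term is evaluated under $p$.
\end{lemma}

\begin{proof}
Put $\nu_0=p-\nu_1-\nu_2$, and let $(O,X_1,X_2)$ take the value $(k,x_1,x_2)$ with probability $\nu_k(x_1,x_2)$. Choose $V=(1,X_2)$ if $O=1$, $V=(2,X_1)$ if $O=2$, and $V=(0,X_1,X_2)$ if $O=0$. Then $I(X_1;X_2|V)=0$ and
\[
I(X_1;Y|X_2V)=J_1(\nu_1),\quad I(X_2;Y|X_1V)=J_2(\nu_2),\quad I(X_1X_2;Y|V)=J_1(\nu_1)+J_2(\nu_2).
\]
The fourth term of \eqref{sm} is the average of the second and third terms, and the claim follows.
\end{proof}

\begin{theorem}
\label{thmlow}
For every MAC and all $C_1,C_2\geq0$, we have $\Rsm\geq\frac34\Rcut$. Consequently,
\[
\tfrac34\Rcut\leq\Rsm\leq\Cd\leq\Rw\leq\min\{R_{14},R_{16}\}\leq\Rcut.
\]
\end{theorem}

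\begin{proof}
Let $p$ attain $R=\Rcut$, and put $u=(R-C_1)^+$ and $v=(R-C_2)^+$. By \eqref{cut}, we have $J_2(p)\geq u$, $J_1(p)\geq v$ and $u+v\leq R$. If $u+v=0$, then Lemma \ref{star} with $\nu_1=\nu_2=0$ gives $\Rsm\geq R$. Otherwise choose $\nu_1=\theta p$ and $\nu_2=(1-\theta)p$ with $\theta=v/(u+v)$. Then
\[
C_1+J_2(\nu_2)\geq R-\theta u,\qquad C_2+J_1(\nu_1)\geq R-(1-\theta)v.
\]
Both losses equal $uv/(u+v)\leq(u+v)/4\leq R/4$. The other two terms in Lemma \ref{star} are at least $R$.
\end{proof}

The next two sections show that the capacity can lie arbitrarily close, in ratio, to either end of this chain of inequalities.

\section{MACs of Large Girth}
\label{secgirth}

Let $\mathcal{G}\subseteq\mathcal{X}_1\times\mathcal{X}_2$ be a bipartite graph. We say that a MAC is \emph{carried by} $\mathcal{G}$ if $p(y|x_1,x_2)$ is the same pmf for all pairs $(x_1,x_2)\notin\mathcal{G}$. The output distributions on the edges are arbitrary.

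\begin{theorem}
\label{thmgirth}
Let $t\geq2$ be even. If the MAC is carried by a graph of girth greater than $2t+2$, then
\[
\Rsm\leq\Cd\leq\Rw\leq\Rsm+\Delta,\qquad\text{where }\Delta=2+\frac{2(C_1+C_2+1)}{t}.
\]
\end{theorem}

The gap does not depend on the alphabet sizes, the vertex degrees or the output distributions. It is at most three bits once the girth exceeds $4(C_1+C_2)+10$.

\begin{proof}
Let $R=\Rw$, and let $p$ be the pmf in Theorem \ref{thmupp}. Choose $U=1$ if $(X_1,X_2)\in\mathcal{G}$ and $U=0$ otherwise, and take a $t$-walk that satisfies \eqref{t4}. Since $U$ is a function of the inputs, $Y_j$ is the ordinary MAC output for the pair $(Z_j,Z_{j+1})$. We call this pair step $j$. All steps share the same $U$. So either no step is an edge, or $Z_0,\ldots,Z_{t+1}$ is a walk in $\mathcal{G}$.

Suppose $U=1$. Since $\mathcal{G}$ is bipartite, each step changes the distance from $Z_0$ by exactly one. Call the step \emph{inward} if the distance decreases and \emph{outward} if it increases. A vertex at distance $\ell\in[t+1]$ from $Z_0$ has exactly one neighbor at distance $\ell-1$, because two such neighbors would produce a cycle of length at most $2\ell$. The walk therefore stays in a tree rooted at $Z_0$. This has two consequences:
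\begin{enumerate}
\item[(a)] If step $j$ is outward, then $Z_j$ is determined by $(Z_0,Z_{j+1})$.
\item[(b)] Each edge is crossed inward at most as often as it is crossed outward.
\end{enumerate}

Let $O_j$ be the indicator of the event that $U=1$ and step $j$ is inward. For an edge $e$, let $\mu_j(e)$ be the probability that $O_j=1$ and step $j$ equals $e$. Then
\begin{align*}
I(Z_j;Y_j|Z_0Z_{j+1}UQ)&\leq1+I(Z_j;Y_j|Z_0Z_{j+1}UQO_j)\\
&\leq1+J_{\kappa(j)}(\mu_j).
\end{align*}
To check the second inequality, split the conditional mutual information into three cases. If $U=0$, then $Y_j$ has a fixed distribution and the contribution is zero. If the step is outward, the contribution is zero by (a). If $O_j=1$, dropping the conditioning on $(Z_0,Q)$ can only increase the contribution, and leaves $J_{\kappa(j)}(\mu_j)$. Since $U$ is binary, \eqref{rj} and \eqref{gamma2} give
\begin{equation}
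r_j\leq C_{\kappa(j+1)}+2+J_{\kappa(j)}(\mu_j),\qquad\Gamma\leq C_1+C_2+1. \label{rgirth}
\end{equation}

Each of the $t+1$ steps has pmf $p$. Taking expectations in (b) gives $\sum_{j=1}^t\mu_j\leq\frac{t+1}{2}\,p$. Hence the measures
\[
\nu_k=\frac{2}{t+1}\sum_{j\in[t]:\ \kappa(j)=k}\mu_j,\qquad k=1,2,
\]
are supported on $\mathcal{G}$ and satisfy $\nu_1+\nu_2\leq p$.

Fix $\{k,k'\}=\{1,2\}$, and keep in \eqref{t4} only the $t/2$ terms with $\kappa(j)=k$. By \eqref{super} and \eqref{rgirth},
\[
\frac t2\,(R-C_{k'}-2)-\frac{t+1}{2}\,J_k(\nu_k)\leq C_1+C_2+1-R.
\]
This is the same as $R\leq C_{k'}+J_k(\nu_k)+\Delta+(J_k(\nu_k)-2R)/t$. If $J_k(\nu_k)\leq2R$, we conclude that
\begin{equation}
R\leq C_{k'}+J_k(\nu_k)+\Delta. \label{final}
\end{equation}
If $J_k(\nu_k)>2R$, then \eqref{final} is trivial. By Remark \ref{compare}, we also have $R\leq C_1+C_2$ and $R\leq I(X_1X_2;Y)$ under $p$. Lemma \ref{star} now gives $\Rsm\geq R-\Delta$.
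\end{proof}

We next evaluate the bounds for a family in this class. Let $c\geq1$ be an integer and put $q=2^c$. Consider a bipartite graph $\mathcal{G}$ with vertex labels $a:\mathcal{X}_1\to[q]$ and $b:\mathcal{X}_2\to[q]$. Call it \emph{balanced} if, for some $d\geq1$, every vertex has exactly $d$ neighbors with each label. The associated \emph{label MAC} outputs
\[
Y=(a(X_1),b(X_2))\quad\text{if }(X_1,X_2)\in\mathcal{G},
\]
and outputs a uniformly random element of $[q]^2$ otherwise. The following covering construction is standard.

\begin{lemma}
\label{cover}
For all $q\geq2$ and $d\geq1$, there are finite balanced graphs of arbitrarily large girth.
\end{lemma}

\begin{proof}
The complete bipartite graph with $d$ vertices of each label on each side is balanced. Given a balanced graph $\mathcal{G}$, form a graph whose vertices are the pairs $(z,f)$, where $z$ is a vertex of $\mathcal{G}$ and $f\in\mathbb{F}_2^{\mathcal{G}}$. For each edge $e=(x_1,x_2)$ and each $f$, join $(x_1,f)$ to $(x_2,f+\mathbf{1}_e)$. Give $(z,f)$ the label of $z$. The neighbors of $(z,f)$ project bijectively onto those of $z$, so the new graph is balanced.

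A cycle in the new graph projects to a closed walk in $\mathcal{G}$ that never backtracks and uses each edge an even number of times. The edges of this walk contain a cycle of $\mathcal{G}$, and each of them is used at least twice. Thus the girth at least doubles, and we may iterate.
\end{proof}

\begin{corollary}
\label{corgap}
Every label MAC satisfies
\begin{equation}
\min\{R_{14},R_{16}\}\geq\min\{C_1+C_2,\ C_1+c,\ C_2+c,\ 2c\}. \label{old}
\end{equation}
If its graph has girth greater than $2t+2$ for an even $t\geq2$, then $R^\ast\leq\Cd\leq\Rw\leq R^\ast+\Delta$, where
\[
R^\ast=\min\Bigl\{C_1+C_2,\ C_1+c,\ C_2+c,\ 2c,\ \tfrac12(C_1+C_2+c)\Bigr\}.
\]
In particular, for $C_1=C_2=c$ and $t=4c+2$,
\[
\tfrac32c\leq\Cd\leq\Rw\leq\tfrac32c+3,\qquad R_{14}=R_{16}=\Rcut=2c.
\]
Hence the supremum of $\min\{R_{14},R_{16}\}/\Rw$ over all networks of positive capacity is exactly $4/3$.
\end{corollary}

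\begin{proof}
Let $p$ be uniform on the edges, and write $A=a(X_1)$ and $B=b(X_2)$. By balance, $A$ is uniform given $X_2$, and $B$ is uniform given $X_1$. So $A$ and $B$ are independent, $J_1(p)=J_2(p)=c$, and $I(X_1X_2;Y)=2c$.

We prove \eqref{old} with this $p$. In \eqref{sk16} take $Q$ constant. For any channel $p(u|y)$ we have $I(X_1;U|X_2)=I(A;U|B)$ and $I(X_2;U|X_1)=I(B;U|A)$. Since $A$ and $B$ are independent, the sum of these two terms is at least $I(AB;U)=I(X_1X_2;U)$. Hence $\Gamma\geq C_1+C_2$, which proves the claim for $R_{16}$.

For a general auxiliary channel,
\[
I(X_1;U|X_2)\geq I(A;U|X_2)\geq c-H(A|BU),
\]
and likewise $I(X_2;U|X_1)\geq c-H(B|AU)$. Moreover,
\[
I(X_1X_2;Y|U)=H(AB|U)\geq H(A|BU)+H(B|AU).
\]
So \eqref{sk14} is at least $\frac12(C_1+C_2+2c)\geq\min\{C_1+C_2,2c\}$, which proves the claim for $R_{14}$.

To achieve $R^\ast$, apply Lemma \ref{star} with $\nu_1=\theta p$ and $\nu_2=(1-\theta)p$, where $\theta$ is the point of $[0,1]$ closest to $(C_1-C_2+c)/(2c)$.

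For the converse, note that $J_k(\nu)\leq c|\nu|$ for every measure $\nu$ supported on $\mathcal{G}$. Thus \eqref{final} gives
\[
\Rw\leq C_2+c|\nu_1|+\Delta,\qquad\Rw\leq C_1+c|\nu_2|+\Delta,
\]
with $|\nu_1|+|\nu_2|\leq1$. These two inequalities, their average, and $\Rw\leq\min\{C_1+C_2,2c\}$ give $\Rw\leq R^\ast+\Delta$.

The last statement follows from Lemma \ref{cover} by letting $c\to\infty$, together with Theorem \ref{thmlow}.
\end{proof}

\begin{remark}
The improvement is already strict for four inputs per relay and four outputs. Let $\mathcal{X}_1=\mathcal{X}_2=\mathbb{Z}_4$, let $\mathcal{G}$ be the $8$-cycle given by $x_2\in\{x_1,x_1+1\}$, and label each vertex by its parity. For $C_1=C_2=1$, inequality \eqref{old} gives $R_{14}=R_{16}=2$.

Suppose that $\Rw=2$, and take $U$ constant and $t=2$. Inequality \eqref{t1} forces $p$ to be supported on $\mathcal{G}$. Inequality \eqref{t4} forces $r_1,r_2\geq2$, that is,
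\[
I(Z_1;Y_1|Z_0Z_2Q)\geq1,\qquad I(Z_2;Y_2|Z_0Z_3Q)\geq1.
\]
Every vertex has degree two and there are no $4$-cycles, so $H(Z_1|Z_0Z_2)\leq\Pr(Z_0=Z_2)$. The first inequality thus gives $Z_2=Z_0$, which contradicts the second. Hence $\Rw<2$.
\end{remark}

\section{The Random Graph MAC}
\label{secrandom}

For $k\geq1$, let $\Rsm^{(k)}$ be $1/k$ times the value of \eqref{sm} for $k$ uses of the MAC with bit-pipe capacities $kC_1$ and $kC_2$. This rate is achievable, and $\Rsm^{(k)}\geq\Rsm\geq\frac34\Cd$.

\begin{theorem}
\label{thmsharp}
For every $k\geq1$ and $\eta>0$, there are a MAC and bit-pipe capacities $C_1=C_2$ such that $0<\Rsm^{(k)}\leq(\frac34+\eta)\Cd$.
\end{theorem}

The MAC will check that its inputs form an edge of a random graph, and will then reveal only a small part of that edge. A long code pays for the dependence of one edge and reads it out over many channel uses. A $k$-letter code must pay again every $k$ uses.

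Fix integers $s\geq2$ and $c\geq1$, and put
\[
q=2^c,\quad m=s^2,\quad N=q^m,\quad L=sc,\quad D=2\log(4N),\quad K=(1+\log N)^2.
\]

\begin{lemma}
\label{random}
There is a bipartite graph $\mathcal{G}\subseteq[q]^m\times[q]^m$ with at least $N^22^{-L-1}$ edges such that every product set $\mathcal{S}\times\mathcal{T}$ contains at most
\[
\max\bigl\{6\cdot2^{-L}|\mathcal{S}||\mathcal{T}|,\ D\max(|\mathcal{S}|,|\mathcal{T}|)\bigr\}
\]
edges.
\end{lemma}

\begin{proof}
Include each edge independently with probability $2^{-L}$. By the Chernoff bound, a binomial variable with mean $\mu$ is at least $x\geq6\mu$ with probability at most $(e\mu/x)^x\leq2^{-x}$. There are at most $N^{i+j}$ pairs of sets with sizes $i,j\geq1$. Each pair violates the claim with probability at most $2^{-D\max(i,j)}\leq(4N)^{-(i+j)}$. The union bound gives a total of at most $1/9$. The expected number of edges is $N^22^{-L}\geq64$. By Chebyshev's inequality, fewer than half this many occur with probability at most $1/16$.
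\end{proof}

Fix such a graph. Relay 1 sends $X_1=(A,\Lambda)\in[q]^m\times[m]$, and relay 2 sends $X_2=B\in[q]^m$. If $(A,B)\in\mathcal{G}$, the output is the pair of coordinates
\[
Y=(A_\Lambda,B_\Lambda).
\]
Otherwise $Y$ is uniform on $[q]^2$. Let $C_1=C_2=c$.

Consider the following code of length $m$. The message is an edge $(A,B)$. The source gives $A$ to relay 1 and $B$ to relay 2, which takes $mc$ bits on each pipe. At time $i$ the relays send $(A,i)$ and $B$. The sink recovers the edge without error. Repeating this code shows that
\begin{equation}
\Cd\geq\frac{2mc-L-1}{m}=\Bigl(2-\frac1s\Bigr)c-\frac1{s^2}. \label{reuse}
\end{equation}

To bound $\Rsm^{(k)}$, we show that a pair $(A,B)$ with small mutual information mostly uses stars whose centers are almost known to both relays. Put $\gamma=2+\log(1+2DK)$, and assume that $c$ is large enough that $L>\log(24K)$.

\begin{lemma}
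\label{centers}
Let $(A,B)$ have any pmf on $[q]^m\times[q]^m$. The edges of $\mathcal{G}$ can be divided into dense and sparse edges, and one endpoint of each sparse edge can be named its center, so that the following holds. Let $T$ record whether $(A,B)$ is a non-edge, a dense edge or a sparse edge, and in the last case also the center and its side. Then
\[
H(T|A)\leq\gamma,\qquad H(T|B)\leq\gamma,\qquad\Pr\bigl((A,B)\text{ is a dense edge}\bigr)\leq\frac{I(A;B)+1}{L-\log(24K)}.
\]
\end{lemma}

\begin{proof}
Give each vertex $a$ the level
\[
\alpha(a)=\min\{\lfloor-\log p_A(a)\rfloor,\ \log N\},
\]
and define $\beta(b)$ from $p_B$ in the same way. A vertex of level $\alpha$ has probability at most $2^{-\alpha}$, and each side has at most $2^{\alpha+1}$ vertices of level $\alpha$. The level pairs $(\alpha,\beta)$ divide the edges into at most $K$ blocks. Call a block and its edges sparse if the block has at most $2D\cdot2^{\max(\alpha,\beta)}$ edges, and dense otherwise.

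By Lemma \ref{random}, a dense block has at most $24\cdot2^{\alpha+\beta-L}$ edges. So the set of dense edges has probability $\pi_0\leq24K2^{-L}$ under $p_A\times p_B$. Let $\pi$ be its probability under $p_{AB}$. Data processing for the indicator of this set gives $I(A;B)\geq\pi\log(1/\pi_0)-1$, which is the last claim.

Let the center of a sparse edge $(a,b)$ be $b$ if $\alpha(a)\geq\beta(b)$, and $a$ otherwise. Let $\phi(a)$ count the sparse edges at $a$ whose center is the other endpoint. A sparse block with $\alpha\geq\beta$ contributes at most $2^{-\alpha}\cdot2D\cdot2^{\alpha}=2D$ to $\mathbb{E}[\phi(A)]$. Hence $\mathbb{E}[\phi(A)]\leq2DK$.

There are four cases: a non-edge, a dense edge, center $A$, and center $B$. Given $A$ and the case, $T$ takes at most $1+\phi(A)$ values. By Jensen's inequality,
\[
H(T|A)\leq2+\mathbb{E}[\log(1+\phi(A))]\leq\gamma.
\]
The same argument, applied to the blocks with $\alpha<\beta$, bounds $H(T|B)$.
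\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
Define
\[
\Phi=\max_{p(x_1^k,x_2^k)}\bigl[I(X_1^kX_2^k;Y^k)-I(X_1^k;X_2^k)\bigr].
\]
Averaging over $V$ in the fourth term of \eqref{sm} gives
\begin{equation}
\Rsm^{(k)}\leq c+\frac{\Phi}{2k}. \label{phi}
\end{equation}
Take any input pmf and write $\iota=I(X_1^k;X_2^k)$. If $\iota>2kc$, the expression defining $\Phi$ is negative, since $H(Y^k)\leq2kc$. So assume that $\iota\leq2kc$.

Apply Lemma \ref{centers} to the pair $(A,B)$ at each time $i\in[k]$. Let $F_i$ consist of the resulting variable $T$ and the value of $\Lambda$ at time $i$. Since $I(F^k;X_1^k)\leq\iota+H(F^k|X_2^k)$, we have
\[
H(F^k)\leq\iota+H(F^k|X_1^k)+H(F^k|X_2^k)\leq\iota+k(2\gamma+\log m).
\]
Given $F_i$, the output at time $i$ carries no information about the inputs for a non-edge. It carries at most $c$ bits for a sparse edge, because one of its two coordinates is then known. It carries at most $2c$ bits for a dense edge. By Lemma \ref{centers}, a dense edge occurs at time $i$ with probability at most
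\[
\bar\pi=\frac{2kc+1}{L-\log(24K)}.
\]
Since $F^k$ is a function of the inputs and the MAC is memoryless,
\begin{align*}
I(X_1^kX_2^k;Y^k)&\leq H(F^k)+\sum_{i=1}^kI(X_{1i}X_{2i};Y_i|F_i)\\
&\leq\iota+k(2\gamma+\log m)+kc(1+\bar\pi).
\end{align*}
Thus $\Phi/k\leq c(1+\bar\pi)+2\gamma+\log m$.

Let $c\to\infty$ with $k$ and $s$ fixed. Then $\gamma=O(\log c)$ and $\bar\pi\to2k/s$. By \eqref{reuse} and \eqref{phi},
\[
\limsup_{c\to\infty}\frac{\Rsm^{(k)}}{\Cd}\leq\frac{3/2+k/s}{2-1/s}.
\]
The right side tends to $3/4$ as $s\to\infty$. Positivity follows from $\Rsm^{(k)}\geq\frac34\Cd$ and \eqref{reuse}.
\end{proof}

\begin{remark}
Take $C_1=C_2=c$ and let the parameters grow as in the proofs. For both the label MACs of large girth and the random graph MACs, $\Rsm$ is then asymptotic to $\frac32c$, while $R_{14}$, $R_{16}$ and $\Rcut$ are asymptotic to $2c$. Yet the capacity is asymptotic to $\frac32c$ for the first family and to $2c$ for the second. The bound $\Rw$ is asymptotically tight for both.
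\end{remark}

\end{document}
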